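\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Blow-up limits of cmc tori]{The minimal surfaces obtained by blowing up\\ constant mean curvature tori in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

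\begin{abstract}
We determine the minimal surfaces that arise by blowing up constant mean curvature (cmc) tori of bounded spectral genus. A minimal surface with Hopf differential $dz^2$ occurs if and only if the Schwarzian derivative of its Gauss map defines a finite-gap KdV potential. We find the exact spectral genus that cmc planes need to produce a given limit. Tori need at most two more, and two is optimal. At the scale studied by Carberry, Klein and Schmidt, and at all faster ones, we prove compactness without any hypothesis on the spectral divisor or the conformal factor: away from a discrete set, a subsequence either flattens or converges to a complete minimal surface. This sharpens and corrects their convergence theorem. We also show that every cmc plane of spectral genus $g$ is a limit of tori of spectral genus $g+2$, and we prove their conjecture on degenerating spectral curves of tori for all $g\ge3$.
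\end{abstract}

\maketitle

\section{Introduction}

By the work of Pinkall/Sterling \cite{PS}, Hitchin \cite{Hi} and Bobenko \cite{Bo}, a constant mean curvature (cmc) torus in $\R^3$ is encoded by a hyperelliptic spectral curve and a divisor on it. The same data without closing conditions describe the cmc planes of finite type. Carberry, Klein and Schmidt \cite{CKS} began the study of these data under a blow-up, in which the sinh-Gordon equation degenerates to Liouville's equation and the Korteweg-de Vries (KdV) system appears. Their work leads to three questions. (1)~When does the blow-up converge? (2)~Which minimal surfaces arise as limits? (3)~Can they be obtained from tori, and not merely from planes? We answer these questions for sequences of bounded spectral genus.

Let $f_n:\C\to\R^3$ be conformal immersions of spectral genus $g$ with mean curvature $2$, Hopf differential $dz^2$ and metric $e^{\omega_n}|dz|^2$. Given base points $z_n$ and positive numbers $\ell_n\to0$, the blown-up immersions and their conformal factors are
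\begin{equation}\label{eq:blowup}
\tilde f_n(z)=\ell_n^{-1}\bigl(f_n(z_n+\ell_n^{1/2}z)-f_n(z_n)\bigr),\qquad
e^{\tilde\omega_n(z)}=\ell_n^{-1}e^{\omega_n(z_n+\ell_n^{1/2}z)} .
\end{equation}
They have mean curvature $2\ell_n$ and Hopf differential $dz^2$. Up to constant factors, these are the only rescalings of domain and target that can have a minimal limit without umbilics. Let $\lambda_{n,1},\dots,\lambda_{n,g}$ be the branch points of the spectral curve in the punctured unit disc, ordered by increasing modulus. Let $\beta_{n,1},\dots,\beta_{n,g}$ be the $\lambda$-coordinates of the spectral divisor at $z_n$. The main result of \cite{CKS}, Theorem~4.2, takes $\ell_n=|\lambda_{n,1}|$ and asserts that a subsequence converges to a minimal immersion of $\C$ provided that
\begin{itemize}
\item[(a)] $\lambda_{n,1}\to0$;
\item[(b)] $\ell_n^{-1}e^{\omega_n(z_n)}$ is bounded and bounded away from zero;
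\item[(c)] $\ell_n^{-1}(\beta_{n,k}-\beta_{n,k'})$ and $\ell_n^{-1}(\beta_{n,k}^{-1}-\beta_{n,k'}^{-1})$ are bounded away from zero for $k\ne k'$.
\end{itemize}

Our answer to the first question is Theorem~\ref{T:blowup}. It assumes only $\ell_n\to0$ and $\ell_n=O(|\lambda_{n,1}|)$. Outside a discrete set $P$, a subsequence then either flattens or converges to a complete minimal surface with a planar end at each point of $P$. For base points moved off $P$, condition (b) alone decides between the two cases. Convergence to a minimal surface at the given base point is equivalent to (b) together with
\begin{itemize}
\item[(c$'$)] $C^{-1}\ell_n\le|\beta_{n,k}|\le C\ell_n^{-1}$ for some constant $C$ and all $n,k$.
\end{itemize}
In particular the divisor points may collide and the limiting curve may be singular. The set $P$ cannot be avoided. Example~\ref{E:poles} satisfies (a)--(c) and has $P\neq\emptyset$, so the convergence on all of $\C$ stated in \cite{CKS} needs this correction. The divisor estimate \cite[Proposition~2.11(2)]{CKS} fails in the same example. We take from that paper only its set-up and standard facts about polynomial Killing fields.

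The other two questions are answered by Theorem~\ref{T:class}. A minimal immersion $f$ with Hopf differential $dz^2$ carries the holomorphic function $q=\frac12\omega_{zz}+\frac14\omega_z^2$, which is $-\frac12$ times the Schwarzian derivative of its Gauss map. We prove that $f$ is a blow-up limit of cmc tori of bounded spectral genus, at any scale, if and only if $q$ is a finite-gap KdV potential. If $q$ has genus $m$, we attach to $f$ an explicit type $t(f)\in\{2m+1,2m+2\}$. It is the least spectral genus of cmc planes that blow up to $f$, and tori of spectral genus $t(f)+2$ blow up to $f$ as well. The catenoid shows that $2$ cannot be replaced by $1$. We do not decide for every individual $f$ whether tori of genus $t(f)$ or $t(f)+1$ already suffice, and we do not treat unbounded spectral genus.

The passage from planes to tori rests on Theorem~\ref{T:dense}: every cmc plane of spectral genus $g$ is a locally smooth limit of tori of spectral genus $g+2$. For tori in $S^3$, Carberry and Schmidt \cite{CS1} proved density of the spectral curves within each genus. In $\R^3$ this is false, because the closure lies in a proper subvariety \cite{CS2}. We also show in Theorem~\ref{T:conj} that for every $g\ge3$ there are tori whose branch points all tend to zero at one rate, with distinct rescaled limits. This was conjectured for odd $g$ in \cite[Example~4.4]{CKS}; the case $g=1$ has to be omitted, as there are no such tori.

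Several of our tools come from earlier work. The potential $q$ appears in \cite[Remark~3.5]{CKS} and, as the entropy differential, in Bernstein/Mettler \cite{BM}. Finite-gap potentials of another kind were used for minimal surfaces by Meeks/P\'erez/Ros \cite{MPR}. Tori were constructed by opening nodes in \cite{EKT,Ja,CS1}, and our Whitham argument follows \cite{CS2}; see also \cite{HOS}. Ogilvie \cite{Og} treats separate nodes on the unit circle, without the closing conditions at the Sym point. We instead open a fourfold root at the Sym point. The closest precedent for this is the analysis of the boundary of the genus two locus in \cite{CKKS}.

In Section~\ref{S:cmc} we rewrite the Lax equation as a weighted homogeneous system that remains regular when the mean curvature vanishes. Section~\ref{S:min} describes its solutions in that limit. The compactness theorem is proved in Section~\ref{S:blowup}, the results on tori in Section~\ref{S:tori}, and the classification in Section~\ref{S:class}.

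\section{The integrable system for small constant mean curvature}\label{S:cmc}

{\bf The Lax equation.}
Consider a conformal immersion with constant mean curvature $2\varepsilon\ge0$, Hopf differential $dz^2$ and metric $e^\omega|dz|^2$. Put
\[
p=\tfrac12\omega_z,\qquad A=e^{-\omega},\qquad B=\varepsilon^2e^{\omega},\qquad q=p_z+p^2 .
\]
The principal curvatures are $2\varepsilon\pm2A$. The Gauss equation is $p_{\bar z}=A-B$, and it expresses the flatness, for all $\kappa\in\C^\times$, of
\[
\alpha=\begin{pmatrix}p/2&\kappa e^{\omega/2}\\-e^{-\omega/2}&-p/2\end{pmatrix}dz
+\begin{pmatrix}-\bar p/2&e^{-\omega/2}\\-\varepsilon^2\kappa^{-1}e^{\omega/2}&\bar p/2\end{pmatrix}d\bar z .
\]
For $\varepsilon>0$ the usual spectral parameter is $\lambda=\varepsilon/\kappa$, and the Sym point is $\lambda=1$. For
\begin{equation}\label{eq:Z}
Z=\begin{pmatrix}u&e^{\omega/2}v\\-e^{-\omega/2}W&-u\end{pmatrix}
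\end{equation}
the Lax equation $dZ=[Z,\alpha]$ reads
\begin{equation}\label{eq:lax}
\begin{aligned}
u_z&=\kappa W-v,& v_z&=2\kappa u-2pv,& W_z&=2pW-2u,\\
u_{\bar z}&=AW-\kappa^{-1}Bv,& v_{\bar z}&=2Au,& W_{\bar z}&=-2\kappa^{-1}Bu .
\end{aligned}
\end{equation}

{\bf Potentials.}
Let $\varepsilon>0$. A \emph{potential of degree $g$} is a Laurent polynomial $X=\sum_{k=-1}^gX_k\kappa^{-k}$ with coefficients in $\mathfrak{sl}(2,\C)$ such that, for some $\omega\in\R$ and $\theta\in S^1$,
\begin{equation}\label{eq:pot}
X_{-1}=\begin{pmatrix}0&e^{\omega/2}\\0&0\end{pmatrix},\qquad (X_0)_{21}=-e^{-\omega/2},\qquad
X_{g-1-k}=-\theta\,\varepsilon^{g-1-2k}X_k^\dagger .
\end{equation}
Here $\dagger$ is the conjugate transpose. The phase $\theta$ is needed because we have fixed the Hopf differential; a rotation of $z$ removes it. A \emph{polynomial Killing field} is a solution of the Lax equation with values in the potentials, where $\omega$ in \eqref{eq:pot} is the conformal factor. A \emph{cmc plane} will mean an immersion of $\C$ that has such a field, and its \emph{spectral genus} is the least possible degree. A \emph{cmc torus} is a doubly periodic cmc plane. Unless $\varepsilon$ is mentioned, we take $\varepsilon=1$.

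We use the following standard facts, see \cite{PS,Hi} and \cite[Section~2]{CKS}. Every cmc immersion of a torus is of this form after normalisation. Every potential is the value, at a prescribed point, of a polynomial Killing field of a cmc plane, and this plane is unique up to rigid motions. For a torus, the field of least degree is the one without zeros in $\C^\times$; its determinant defines the spectral curve and has no zeros on $|\lambda|=1$. Multiplying a field by $1-\lambda$ raises its degree by one and does not change the surface.

If $\xi(z,\lambda)$ is a polynomial Killing field of $f_n$, then $\ell_n^{1/2}\xi(z_n+\ell_n^{1/2}z,\ell_n/\kappa)$ is one of $\tilde f_n$, with $\varepsilon=\ell_n$. This is the rescaling of \cite{CKS}.

{\bf A weighted homogeneous system.}
Let $g\ge1$. Write $\kappa^gX$ in the form \eqref{eq:Z} with $u=\kappa U$ and $v=\kappa V$. Then
\[
U=\sum_{j=1}^gU_j\kappa^{g-j},\qquad V=\kappa^g+\sum_{j=1}^gV_j\kappa^{g-j},\qquad W=\kappa^g+\sum_{j=1}^gW_j\kappa^{g-j},
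\]
and \eqref{eq:lax} gives $p=U_1$ and
\begin{equation}\label{eq:sys}
\begin{gathered}
U_z=W-V,\qquad V_z=2\kappa U-2pV,\qquad W_z=2pW-2\kappa U,\\
\kappa U_{\bar z}=AW-BV,\qquad V_{\bar z}=2AU,\qquad W_{\bar z}=-2BU,\\
A_z=-2pA,\qquad B_z=2pB .
\end{gathered}
\end{equation}
We regard this as a system for $\x=(U,V,W,A,B)$ with $A,B\ge0$ and $p:=U_1$. Solutions on $\C$ that come from cmc planes, for any $\varepsilon>0$, are called \emph{cmc data}. The system gives both first derivatives of $\x$ as polynomials in $\x$ and $\bar\x$. So a solution on a connected set is determined by one value and depends continuously on it, and a bound on $\x$ bounds all its derivatives. There is a symmetry
\begin{equation}\label{eq:sym}
(U,V,W,A,B)\mapsto(-U,W,V,B,A),
\end{equation}
which for cmc data is the passage to the parallel cmc surface.

The monic polynomial $R=VW-\kappa U^2=\kappa^{-1}\det(\kappa^gX)$ of degree $2g$ does not depend on $z$. For cmc data, \eqref{eq:pot} gives
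\begin{equation}\label{eq:R0}
|R(0)|=\varepsilon^{2g}=(AB)^g .
\end{equation}
The $\lambda_{n,k}$ are the zeros of $\det\xi$ in the disc and the $\beta_{n,k}$ are the zeros of $\lambda\xi_{12}$ at $z_n$. Hence for the data $\x_n$ of $\tilde f_n$:
\begin{equation}\label{eq:roots}
\begin{gathered}
R_n\text{ has the roots }\ell_n/\lambda_{n,k}\text{ and }\ell_n\bar\lambda_{n,k};\\
\text{at $z=0$, the roots of $V_n$ are $\ell_n/\beta_{n,k}$ and those of $W_n$ are $\ell_n\bar\beta_{n,k}$.}
\end{gathered}
\end{equation}
The first line of \eqref{eq:sys} allows us to eliminate $U$ and $V$:
\begin{gather}
\kappa U=pW-\tfrac12W_z,\qquad \kappa V=(\kappa-q+p^2)W-pW_z+\tfrac12W_{zz},\label{eq:UV}\\
\kappa R=\calI_q(W):=(\kappa-q)W^2+\tfrac12WW_{zz}-\tfrac14W_z^2 .\label{eq:I}
\end{gather}

Give $U_j$ the weight $2j-1$, give $V_j,W_j$ the weight $2j$, and give $A,B$ the weight $2$. Denote these coordinates by $x_i$ and their weights by $w_i$. In \eqref{eq:sys}, differentiation raises the weight by one. The rescaling $x_i\mapsto t^{w_i}x_i(z_0+tz)$ with $t>0$ is the blow-up with $\ell=t^2$; it preserves cmc data and multiplies the roots of $R$ by $t^2$. We measure the size of $\x$ by
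\[
N(\x)=\Bigl(\sum_i|x_i|^{2w/w_i}\Bigr)^{1/(2w)},\qquad w=(2g)! ,
\]
which the rescaling multiplies by $t$. For cmc data $N>0$. Since $|\nabla x_i|\le CN^{w_i+1}$, we have $|\nabla N^{2w}|\le CN^{2w+1}$, and so
\begin{equation}\label{eq:lip}
|\nabla(1/N(\x))|\le C(g).
\end{equation}

\section{Polynomial Killing fields for minimal surfaces}\label{S:min}

{\bf Finite-gap potentials.}
A holomorphic function $q$ on a disc is called \emph{finite-gap} if there is a polynomial $W$ in $\kappa$, monic and with holomorphic coefficients, such that
\begin{equation}\label{eq:third}
W'''=4(q-\kappa)W'+2q'W .
\end{equation}
The least degree of such a $W$ is the \emph{genus} of $q$; singular curves are allowed. Equation \eqref{eq:third} says that $\calI_q(W)$ is independent of $z$. Comparing coefficients in \eqref{eq:I} shows, by induction on $j$, that
\begin{equation}\label{eq:univ}
\text{$W_j$ is a universal polynomial in $q,q',\dots$ and the coefficients of $\calI_q(W)$.}
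\end{equation}
If $W$ has degree $m$ and $W_0=1$, then $L=-\partial^2+q$ commutes with the operator $\sum_j(W_j\partial-\frac12W_j')L^{m-j}$ of order $2m+1$. Therefore the following known result applies.

\begin{proposition}[{\cite[Theorem~6.10]{SW}, \cite{We}}]\label{P:SW}
A finite-gap potential $q$ extends meromorphically to $\C$, and all solutions of $\psi''=q\psi$ are meromorphic on $\C$.
\end{proposition}

At a pole of $q$ the exponents of this equation are thus integers $-j$ and $j+1$. We have $j\ge1$, since otherwise $q=\psi''/\psi$ would be regular. The next facts are also classical (for the second compare \cite{AM}), but we prove them in the form we need.

\begin{lemma}\label{L:kdv}
Let $W$ be a monic solution of \eqref{eq:third} of degree $m$.
\begin{enumerate}
\item If $q$ is entire, then $q$ is constant.
\item If $\calI_q(W)=\kappa^{2m+1}$, then all solutions of $\psi''=q\psi$ are rational.
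\end{enumerate}
\end{lemma}

\begin{proof}
\emph{For (1).} Suppose that $|q(y_n)|\to\infty$. Let $z_n$ maximise $(1-|z-y_n|)^2|q(z)|$ on $|z-y_n|\le1$, and put $t_n=|q(z_n)|^{-1/2}\to0$. The functions $t_n^2q(z_n+t_nz)$ are bounded by $4$ on discs that exhaust $\C$. A subsequence therefore converges to a constant $q_\infty$ of modulus $1$. By \eqref{eq:univ} the polynomials $t_n^{2m}W(z_n+t_nz,\kappa/t_n^2)$ converge to some $W_\infty$ that is independent of $z$. Then $\kappa^{2m+1}=(\kappa-q_\infty)W_\infty^2$, which is absurd. So $q$ is bounded, hence constant.

\emph{For (2).} We use induction on $m$. If $m=0$ then $q=0$. If $W_m\equiv0$, apply the induction hypothesis to $W/\kappa$. Otherwise put $p=W_m'/(2W_m)$. Equation \eqref{eq:I} at $\kappa=0$ gives $p'+p^2=q$, so $p=\psi'/\psi$ for a solution $\psi$. With this $p$, \eqref{eq:UV} defines polynomials $U,V$. They satisfy the first line of \eqref{eq:sys}, and $VW-\kappa U^2=\kappa^{2m}$. Hence $V$ vanishes at $\kappa=0$. By the symmetry \eqref{eq:sym} we get $\calI_{\hat q}(V/\kappa)=\kappa^{2m-1}$ for $\hat q=p^2-p'$. As $1/\psi$ solves the equation with potential $\hat q$, it is rational by induction. The second solution $\psi\int\psi^{-2}$ is meromorphic, so it contains no logarithms and is rational too.
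\end{proof}

{\bf The type of a minimal surface.}
Let $f$ be a conformal minimal immersion of a disc with Hopf differential $dz^2$. Then $\varepsilon=0$ and $q_{\bar z}=A_z+2pA=0$. By elimination, \eqref{eq:lax} holds if and only if $W$ is a holomorphic solution of \eqref{eq:third} and
\begin{equation}\label{eq:uv}
u=pW-\tfrac12W',\qquad v=\kappa W-u_z .
\end{equation}
Suppose that $q$ is finite-gap of genus $m$. Every polynomial solution of \eqref{eq:third} has a constant leading coefficient. So the solutions of degree at most $m$ are the constant multiples of a single monic one. Let $Z$ be the matrix \eqref{eq:Z} that belongs to it, and write
\begin{equation}\label{eq:Xmin}
X=\kappa^{-m}Z=\sum_{k=-1}^mX_k\kappa^{-k} .
\end{equation}
This field satisfies the first two conditions of \eqref{eq:pot}. At $\kappa=0$ the form $\alpha$ is $\mathfrak{su}(2)$-valued, so the values of $X_m$ at different points are unitarily conjugate. We define the \emph{type} of $f$ by
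\[
t(f)=\begin{cases}2m+1&\text{if $X_m$ is a normal matrix,}\\2m+2&\text{otherwise.}\end{cases}
\]
A trace-free $2\times2$ matrix $M$ is normal if and only if $M=-\theta M^\dagger$ for some $\theta\in S^1$.

\begin{example}\label{E:cat}
The catenoid has $e^{\omega/2}=\cosh(2\RE z)$, $q=1$ and $m=0$. Its coefficient $X_0=\left(\begin{smallmatrix}p&-e^{-\omega/2}\\-e^{-\omega/2}&-p\end{smallmatrix}\right)$ is real and symmetric, so it has type $1$. Enneper's surface has $e^{\omega/2}=1+|z|^2$ and $q=0$. Here $X_0$ is nilpotent and non-zero, so the type is $2$.
\end{example}

{\bf Degenerate solutions of the homogeneous system.}
From now on, discrete sets are understood to be closed in $\C$.

\begin{proposition}\label{P:deg}
A solution $\x$ of \eqref{eq:sys} on a disc with $B\equiv0$ extends to a solution on $\C\setminus P'$ for some discrete set $P'$. Its function $q$ is finite-gap, and the following hold.
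\begin{enumerate}
\item If $A\not\equiv0$, then $A^{-1/2}=|\psi_1|^2+|\psi_2|^2$ for solutions of $\psi''=q\psi$ whose Wronskian has modulus $1$. One can take for $P'$ the set of poles of $q$, and $|p|\to\infty$ at each of them.
\item If $R=\kappa^{2g}$, then $P'$ is finite and $N(\x(z))\to0$ as $z\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $W$ and $q=p_z+p^2$ are holomorphic, and $q$ is finite-gap by \eqref{eq:I}. By Proposition~\ref{P:SW} and \eqref{eq:univ}, $q$ and $W$ are meromorphic on $\C$. In view of \eqref{eq:UV} it remains to extend $p$ and $A$; the equations then persist by real analyticity.

If $A\equiv0$, then $p$ is holomorphic and $p=\psi'/\psi$ for a solution $\psi$. We let $P'$ consist of the poles of $p$ and $q$. Otherwise $A>0$. The real function $Y=A^{-1/2}$ satisfies $Y_z=pY$, hence $Y_{zz}=qY$ and $Y_{\bar z\bar z}=\bar qY$. It is therefore a constant Hermitian form in a basis of solutions with Wronskian $1$. The determinant of this form is $YY_{z\bar z}-|Y_z|^2=Y^2p_{\bar z}=1$. As $Y>0$, the form is positive definite, which gives the formula in (1). So $Y$ extends as a positive function away from the poles of $q$. Near a pole $z_0$ we have $Y\sim c|z-z_0|^{-2j}$ and $|p|\sim j/|z-z_0|$ with $j\ge1$.

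In case (2) all solutions $\psi$ are rational by Lemma~\ref{L:kdv}. Hence $P'$ is finite, and $q=O(z^{-2})$ and $p=O(|z|^{-1})$ at infinity. If $A>0$, then also $A^{1/2}=|\psi_1\psi_2'-\psi_2\psi_1'|/Y=O(|z|^{-1})$. The universal polynomials in \eqref{eq:univ} vanish for $q=0$, so the $W_j$ and their derivatives tend to zero. By \eqref{eq:UV}, so do the $U_j$ and $V_j$.
\end{proof}

\section{Blowing up cmc planes to minimal surfaces}\label{S:blowup}

In this section all data have a fixed degree $g\ge1$. We first show that a bound at one point propagates to almost the whole plane, and then that such a point always exists.

\begin{lemma}\label{L:prop}
Let $\x_n$ be cmc data with $A_nB_n\to0$, and suppose that $N(\x_n(y_n))$ is bounded for some bounded sequence $y_n$. Then there are a subsequence and a discrete set $P$ such that $N(\x_n)\to\infty$ at each point of $P$, and $\x_n$ converges in $C^\infty_\loc(\C\setminus P)$ to a solution with $A\equiv0$ or $B\equiv0$. If $A\not\equiv0$, then $P$ is the set of poles of $q$.
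\end{lemma}

\begin{proof}
By \eqref{eq:lip} the functions $\min\{1,1/N(\x_n)\}$ are uniformly Lipschitz. A subsequence converges locally uniformly to a function $d$, and the open set $\Omega=\{d>0\}$ is not empty. On $\Omega$ the $\x_n$ are locally bounded, so a further subsequence converges smoothly to a solution $\x$ with $AB=0$ and $d=\min\{1,1/N(\x)\}$.

Let $\Omega_0$ be a component of $\Omega$. Each of $A$ and $B$ vanishes everywhere or nowhere on $\Omega_0$. By \eqref{eq:sym} we may assume $B\equiv0$ there. Proposition~\ref{P:deg} gives a solution on $\C\setminus P'$ that agrees with $\x$ on a disc, hence on the connected set $\Omega_0\setminus P'$. At a boundary point of $\Omega_0$ we have $d=0$, so $\x$ is unbounded near it and the point lies in $P'$. Since $\C\setminus P'$ is connected, it is contained in $\Omega_0$. Thus $P=\C\setminus\Omega$ is a subset of $P'$. The last claim follows from Proposition~\ref{P:deg}(1).
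\end{proof}

\begin{lemma}\label{L:key}
If $\x_n$ are cmc data and the polynomials $R_n$ are bounded, then $\min_{|z|\le1}N(\x_n(z))$ is bounded.
\end{lemma}

\begin{proof}
Write $N_n=N(\x_n)$. Suppose that $K_n=\frac14\min_{|z|\le1}N_n(z)$ tends to infinity along a subsequence. Start at $z=0$. Whenever there is a point $z'$ with $|z'-z|\le K_n/N_n(z)$ and $N_n(z')<\frac12N_n(z)$, move to $z'$. While we are in the unit disc, the bounds $K_n/N_n(z)$ on the steps are at most $\frac14$, and they more than double each time. So their sum is at most $\frac12$, and we never leave the disc. Since $N_n\ge4K_n$ there, the process stops at some point $y_n$.

Rescale at $y_n$ with $t_n=1/N_n(y_n)\to0$. The new cmc data have $N=1$ at the origin and $N\ge\frac12$ on $|z|\le K_n$. Their polynomials $R$ tend to $\kappa^{2g}$, so $AB\to0$ by \eqref{eq:R0}. Lemma~\ref{L:prop} gives a limit on the complement of a discrete set with $R=\kappa^{2g}$ and $N\ge\frac12$ everywhere. After applying \eqref{eq:sym} if necessary, this contradicts Proposition~\ref{P:deg}(2).
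\end{proof}

\begin{theorem}\label{T:blowup}
Let $f_n$ be cmc planes of spectral genus $g\ge1$, let $z_n\in\C$ be arbitrary, and let $\ell_n\to0$ with $\ell_n=O(|\lambda_{n,1}|)$. After passing to a subsequence, there is a discrete set $P\subset\C$ such that exactly one of the following holds.
\begin{enumerate}
\item[(I)] \textbf{The blow-up flattens.} Locally uniformly on $\C\setminus P$, we have $\tilde\omega_n\to+\infty$ and the principal curvatures of $\tilde f_n$ tend to zero.
\item[(II)] \textbf{The blow-up converges to a complete minimal surface.} After rigid motions, $\tilde f_n$ converges in $C^\infty_\loc(\C\setminus P)$ to a complete minimal immersion $f:\C\setminus P\to\R^3$ with Hopf differential $dz^2$. The rescaled polynomial Killing fields converge on $\C\setminus P$, and so do the extended frames if normalised at one point of this set. The potential $q$ of $f$ is finite-gap, $P$ is its set of poles, and $f$ has a planar end at each point of $P$.
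\end{enumerate}
Along this subsequence, moreover:
\begin{enumerate}
\item \textbf{Off $P$, condition (b) decides.} For any $y\in\C\setminus P$, case (II) occurs if and only if (b) holds at the base points $z_n+\ell_n^{1/2}y$.
\item \textbf{Convergence at the given base point.} Case (II) occurs with $0\notin P$ if and only if (b) and (c$'$) hold.
\item \textbf{Limits defined on the whole plane.} In case (II), $P$ is empty if and only if $q$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption on the scale cannot be removed. Take Delaunay surfaces, for which $g=1$, with $z_n$ on a circle of largest curvature. Then $A_n=\ell_n/|\lambda_{n,1}|$ along a whole line through $0$. If this ratio tends to infinity, neither (I) nor (II) holds.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:blowup}]
Let $\x_n$ be the data of $\tilde f_n$. By \eqref{eq:roots} the $R_n$ are bounded, and $A_nB_n=\ell_n^2\to0$. Lemmas~\ref{L:key} and~\ref{L:prop} give a subsequence, a set $P$ and a limit $\x$. If $A\equiv0$ we are in case (I). Otherwise $A>0$ and $B\equiv0$. Then $\tilde\omega_n$ converges smoothly on $\C\setminus P$ to $\omega=-\log A$. Hence the Killing fields, the forms $\alpha$ and both fundamental forms converge. As $\C\setminus P$ is connected, the frames and immersions converge once they are normalised at one point. The limit $f$ is minimal with Hopf differential $dz^2$.

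Take $\psi_1,\psi_2$ as in Proposition~\ref{P:deg}(1). After multiplying both by a unimodular constant, the minimal immersion
\[
\RE\int\bigl(\psi_1^2-\psi_2^2,\ i(\psi_1^2+\psi_2^2),\ 2\psi_1\psi_2\bigr)\,dz
\]
has the same fundamental forms as $f$, so it is congruent to $f$. At $z_0\in P$ a unitary change of basis makes the orders of $\psi_1$ and $\psi_2$ equal to $-j$ and $j+1$. The third coordinate is then bounded, and $z_0$ is a planar end of multiplicity $2j-1$.

Next we prove completeness. Since $e^{\omega/2}\ge c|z-z_0|^{-2}$ near each $z_0\in P$, a divergent path of finite length would have to be unbounded in $\C$. It would then contain compact arcs $\gamma_k$, running from a point $y_k$ to the circle $|z-y_k|=1$, whose lengths tend to zero. Choose $n_k\to\infty$ so that the length of $\gamma_k$ in the metric of $\tilde f_{n_k}$ also tends to zero. By Lemmas~\ref{L:key} and~\ref{L:prop}, a subsequence of the translates $\x_{n_k}(y_k+\cdot)$ converges off a discrete set. So it is bounded on some closed annulus about $0$ inside the unit disc. There $e^{\tilde\omega_{n_k}}=1/A_{n_k}$ is bounded below. Each translated arc crosses this annulus, which is a contradiction.

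Statement (1) holds because (b) at the moved base points says that $A_n(y)$ is bounded and bounded away from zero. For (2), note that by \eqref{eq:roots} condition (c$'$) says that $V_n$ and $W_n$ are bounded at $z=0$. In that case $U_n$ is bounded there too, since $\kappa U_n^2=V_nW_n-R_n$. So (b) and (c$'$) together say that $\x_n(0)$ is bounded and $A_n(0)$ stays away from zero. This is equivalent to $0\notin P$ and $A>0$. Statement (3) is Lemma~\ref{L:kdv}(1).
\end{proof}

\begin{example}\label{E:poles}
We revisit \cite[Example~4.4]{CKS}. Let $g\ge3$ be odd and $\ell_n=|\lambda_{n,1}|\to0$, and let $\ell_n/\lambda_{n,k}$ converge to distinct numbers $\kappa_k\ne0$. One may take $\lambda_{n,k}=-k\ell_n$ or, if tori are wanted, the curves of Theorem~\ref{T:conj}. Take the off-diagonal potential with $\beta_{n,k}=\lambda_{n,k}$ for odd $k$ and $\beta_{n,k}=1/\bar\lambda_{n,k}$ for even $k$. Then $e^{\omega_n(z_n)}=\prod_k|\beta_{n,k}|$ is comparable to $\ell_n$, and (a), (b), (c) and (c$'$) all hold. So we are in case (II), with $R=\kappa^g\prod_k(\kappa-\kappa_k)$.

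If $q$ were constant, \eqref{eq:univ} would give $\kappa R=(\kappa-q)W^2$. This is impossible because $R$ has at least three simple roots. Hence $P\neq\emptyset$, and the blow-up does not converge on all of $\C$. Moreover $W_1=q/2+\mathrm{const}$ is unbounded. By \eqref{eq:roots}, the bound $|\beta_{n,k}|\le|\lambda_{n,1}|^{-1}$ therefore cannot hold at all base points.
\end{example}

\begin{example}
Condition (b) at the given base point does not suffice. In the previous example take a small closed disc about $z_0\in P$. If $B_n\le1$ on it for infinitely many $n$, then $\Delta\tilde\omega_n=8(A_n-B_n)\ge-8$. The maximum principle would then bound $\omega$ from above near $z_0$, which is false. Since $B_n\to0$ off $P$, there are points $y_n\to z_0$ with $B_n(y_n)=1$. By \eqref{eq:sym}, the parallel cmc surfaces with base points $z_n+\ell_n^{1/2}y_n$ satisfy (a) and (b), yet they fall under case (I).
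\end{example}

\section{Approximating cmc planes by cmc tori}\label{S:tori}

In this section $\varepsilon=1$, and potentials are written as functions $\zeta(\lambda)$ of $\lambda=1/\kappa$.

{\bf Spectral curves and closing conditions.}
We follow \cite[Section~2]{CS2}. For a polynomial $b$ of degree at most $d$ put $b^*=\lambda^d\overline{b(1/\bar\lambda)}$, and let $\calP^d$ be the real vector space of those with $b^*=b$. Let $\calH^g$ be the set of polynomials
\[
a=\prod_{k=1}^g(\lambda-\lambda_k)(1-\bar\lambda_k\lambda)\qquad\text{with distinct }\lambda_k,\quad 0<|\lambda_k|<1 .
\]
This is a connected real analytic manifold of dimension $2g$. A potential $\zeta$ \emph{lies over} a polynomial $a$ if $\lambda\det\zeta$ is a constant multiple of $a$. The curve $\Sigma_a:\nu^2=\lambda a(\lambda)$ has the hyperelliptic involution $\sigma$. It also has an antiholomorphic involution $\rho$ that covers $\lambda\mapsto1/\bar\lambda$ and fixes the points over $S^1$. For $b\in\calP^{g+1}$ the differential $\Theta_b=b\,d\lambda/(\lambda\nu)$ satisfies $\rho^*\Theta_b=-\overline{\Theta_b}$.

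Let $\calB_a$ consist of those $b$ for which all periods of $\Theta_b$ are imaginary. The map $b\mapsto b(0)$ is an isomorphism $\calB_a\to\C$, and $\calB_a$ depends real analytically on $a$. Equivalently,
\[
\calB_a=\{tS+\bar tS^*\mid t\in\C\}
\]
for a unique polynomial $S=S_a$ with $S(0)=1$ and $\deg S\le g$, where $*$ is taken with $d=g+1$. Let $\calR^g\subset\calH^g$ be the real analytic subvariety on which $\calB_a$ has a common root.

Let $b\in\calB_a$, and let $\gamma$ be a path from a root of $a$ to a point over $S^1$. Then $\gamma$ followed by the reverse of $\rho\gamma$ joins two branch points. Its integral $2\RE\int_\gamma\Theta_b$ is thus half a period, so it is imaginary and must vanish. This proves:
\begin{equation}\label{eq:van}
\parbox{0.85\textwidth}{The integral of $\Theta_b$ between points that are roots of $a$ or lie over $S^1$ is imaginary. It vanishes along any path from $\lambda_k$ to $1/\bar\lambda_k$ that is symmetric in $S^1$.}
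\end{equation}

The closing conditions \cite{Bo,Hi,CS2} are as follows. A potential over $a\in\calH^g$ generates a torus if and only if $\calB_a$ has a basis $b_1,b_2$ such that $b_j(1)=0$ and $\Theta_{b_j}=d\log\mu_j$. Here $\mu_j$ is a holomorphic function on the part of $\Sigma_a$ over $\C^\times$, and it takes one of the values $\pm1$ at both points over $\lambda=1$. These conditions depend only on $a$; let $\calT^g$ be the set of $a$ that satisfy them. The resulting tori have spectral genus $g$. There are no tori of spectral genus $0$ or $1$.

The following Whitham argument is in the spirit of \cite{CS2}.

\begin{lemma}\label{L:whit}
If $a\in\calH^g$ and $\gcd\calB_a=\lambda-1$, then $a$ lies in the closure of $\calT^g$.
\end{lemma}

\begin{proof}
Choose loops in the closed unit disc, based at $1$, that go around $0,\lambda_1,\dots,\lambda_g$ and generate the fundamental group of the disc minus these points. Lift them to paths from a point $y$ over $1$ to $\sigma y$. Let $I_0(b),\dots,I_g(b)\in i\R$ be the integrals of $\Theta_b$ along them. The loops and their mirror images generate the fundamental group of the sphere minus all branch points. Hence every integral of $\Theta_b$ with end points in $\{y,\sigma y\}$ is an integer combination of the $I_k(b)$. On the $(2g+4)$-dimensional manifold of triples $(a,b_1,b_2)$, with $b_1,b_2$ a basis of $\calB_a$, consider locally the map
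\[
\Psi=\bigl(\IM I_k(b_j),\ b_j(1)\bigr)_{j,k}\in\R^{2g+4} .
\]
We claim that $d\Psi$ is injective at our point. Granting this, there are nearby triples with $b_j(1)=0$ and $I_k(b_j)\in2\pi i\mathbb{Q}$. After clearing denominators, the functions $\mu_j=\exp\int_y\Theta_{b_j}$ show that $a\in\calT^g$ for these triples.

Let $(\dot a,\dot b_1,\dot b_2)$ be in the kernel. The variation $\dot\Theta_{b_j}$ at fixed $\lambda$ is odd under $\sigma$ and has no periods. Its poles are at most double and lie at branch points. Hence $\dot\Theta_{b_j}=d(c_j/\nu)$ with $\deg c_j\le g+1$, that is,
\[
2a\dot b_j-\dot ab_j=2\lambda ac_j'-(a+\lambda a')c_j .
\]
From $\dot I_k=0$ we get $c_j(1)=0$, and then $b_j(1)=\dot b_j(1)=0$ gives $c_j'(1)=0$. At each root of $a$ we have $\dot ab_j=\lambda a'c_j$. So $c_1b_2-c_2b_1$ vanishes at these $2g$ roots, and to third order at $1$. Its degree is at most $2g+2$, so it is zero.

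The polynomials $b_j/(\lambda-1)$ are coprime of degree $g$. Therefore $c_j=e\,b_j/(\lambda-1)$ with $\deg e\le1$. As one of these two quotients is non-zero at $1$, the polynomial $e$ has a double root there, so $e=0$. Now $\dot a$ vanishes at all roots of $a$. Hence $\dot a=0$, and then $\dot b_j=0$.
\end{proof}

\begin{lemma}\label{L:two}
\begin{enumerate}
\item If $a=(\lambda^g-\ell^g)(1-\ell^g\lambda^g)$ with $g\ge1$ and $0<\ell<1$, then $S_a$ has $g$ roots in the open unit disc and $a\notin\calR^g$. In particular $\calR^g$ is nowhere dense.
\item If $g\ge3$ and $0<\lambda_1<\dots<\lambda_g<1$, then $S_a$ has fewer than $g$ roots in the closed unit disc.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{For (1).} The rotations by $g$-th roots of unity preserve $a$ and hence $S$, so $S=1+c\lambda^g$. On the segment $\lambda=e^\tau$, $|\tau|<|\log\ell|$, we have $\nu=\lambda^{(g+1)/2}h(\tau)$ with $h$ even and positive. The integral of $S\,d\lambda/(\lambda\nu)$ over this segment vanishes by \eqref{eq:van}. Thus
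\[
-c=\int\cosh\bigl(\tfrac{g+1}2\tau\bigr)\frac{d\tau}{h}\Big/\int\cosh\bigl(\tfrac{g-1}2\tau\bigr)\frac{d\tau}{h}>1 .
\]
So the roots of $S$ lie in the open disc, and $S$ is coprime to $S^*=\lambda(\lambda^g+c)$.

\emph{For (2).} Now $S$ has real coefficients. On one of the intervals $(\lambda_1,\lambda_2)$, $(\lambda_2,\lambda_3)$ the function $\nu$ is real, and on the other it is imaginary. So $\Theta_{S+S^*}$ is real on the first and $\Theta_{i(S-S^*)}$ is real on the second. By \eqref{eq:van} both integrals vanish. Hence there are $x_\pm\in(0,1)$ with $S(x_\pm)=\mp S^*(x_\pm)$. If $S$ had $g$ roots in the closed disc, $\lambda S/S^*$ would be a holomorphic self-map of the open disc that sends $x_+$ to $-x_+$ and fixes $x_-$. It would increase the hyperbolic distance between these points, contrary to the Schwarz--Pick lemma.
\end{proof}

{\bf Adding two handles at the Sym point.}
In the next lemma the two new handles are modelled on an elliptic curve. The equation $K=2E$ that selects this curve is the closing condition of Euler's figure-eight elastica.

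\begin{lemma}\label{L:handles}
For every $g\ge0$ and $a\in\calH^g$, the polynomial $(\lambda-1)^4a$ is a limit of elements of $\calT^{g+2}$.
\end{lemma}

\begin{proof}
We allow positive constant factors in the elements of $\calH^{g+2}$. By Lemma~\ref{L:two}(1) we may assume that $\calB_a$ has no common root; for $g=0$ this is automatic. The Wronskian of a basis of $\calB_a$ is a non-zero polynomial. After a small rotation of $\lambda$ we may assume that it does not vanish at $1$.

\emph{The model.} Let $0<\vartheta<\pi/2$ and $s=-\cos2\vartheta$. The quartic $r(t)=t^4+2st^2+1$ has the roots $\pm e^{\pm i\vartheta}$. Up to a constant factor, the integrals of $h(t)\,dt/\sqrt{r(t)}$ along the two arcs of the unit circle that join conjugate roots are
\[
\Lambda_\pm(h)=\int_{-\vartheta}^{\vartheta}\frac{h(\pm e^{i\tau})\,d\tau}{\sqrt{\cos2\tau-\cos2\vartheta}} .
\]
Since $\Lambda_\pm(1)>0$ and $\Lambda_+(t)=-\Lambda_-(t)>0$, no non-zero polynomial of degree at most one is annihilated by both functionals. So for each $k\ge2$ there is a unique real polynomial $\pi_k=t^k+(\text{terms of degree}\le1)$ with $\Lambda_\pm(\pi_k)=0$. Its coefficients are bounded uniformly in $k$.

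We have $\pi_3=t^3+st$, because $2\pi_3\,dt/\sqrt r=d\sqrt r$. The substitution $\sin\tau=\sin\vartheta\sin\chi$ gives
\[
\pi_2=t^2+c(s),\qquad c(s)=1-2E/K,
\]
where $K,E$ are the complete elliptic integrals of modulus $\sin\vartheta$. Thus $c$ increases from $-1$ to $1$ with $c'>0$, and it has one zero $s_*$. For $\vartheta\le\pi/4$ we have $\Lambda_+(t^2)>0$ and so $c<0$. Therefore $s_*>0$.

\emph{The deformation.} The coordinate $x=i(1-\lambda)/(1+\lambda)$ is real on $S^1$ and vanishes at $\lambda=1$. For $s$ near $s_*$ and small real $\delta$ put
\[
r_\delta(x)=x^4+2s\delta^2x^2+\delta^4,\qquad a_{\delta,s}=(1+\lambda)^4r_\delta(x)\,a .
\]
Then $a_{0,s}=(\lambda-1)^4a$, and $a_{\delta,s}\in\calH^{g+2}$ for $\delta\ne0$. For $b\in\calP^{g+3}$, on a fixed small disc about $x=0$,
\[
\Theta_b=i\varphi(x)\,dx/\sqrt{r_\delta(x)},\qquad \varphi=\sum_k\varphi_kx^k,\quad\varphi_k\in\R .
\]
Here $\varphi$ is $b$ times a nowhere vanishing function that is independent of $\delta$ and $s$.

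If $b\in\calB_{a_{\delta,s}}$, then \eqref{eq:van} shows that $\Lambda_\pm$ annihilate $t\mapsto\varphi(\delta t)$. Therefore
\begin{equation}\label{eq:exp}
\varphi(\delta t)=\sum_{k\ge2}\varphi_k\delta^k\pi_k(t),
\end{equation}
as the difference of the two sides has degree at most one. Equivalently,
\begin{equation}\label{eq:lin}
\varphi_0=\sum_{k\ge2}\varphi_k\delta^k\pi_k(0),\qquad\varphi_1=\sum_{k\ge2}\varphi_k\delta^{k-1}\pi_k'(0).
\end{equation}
Fix generators of $H_1(\Sigma_a)$ that avoid the small disc. Outside this disc $\sqrt{r_\delta}$ is single valued, so they are cycles on the new curve too, and $\RE\Theta_b$ integrates to zero over them. Together with \eqref{eq:lin}, these conditions form a linear system for $b$ that depends smoothly on $(\delta,s)$, also at $\delta=0$.

At $\delta=0$ the solution space is $(\lambda-1)^2\calB_a$, of dimension two. For small $\delta\ne0$ it has dimension at most two and contains $\calB_{a_{\delta,s}}$. So it equals $\calB_{a_{\delta,s}}$, the system has constant rank, and the solution space varies smoothly. By the assumption on the Wronskian, it has a smooth basis $\varphi^{(2)},\varphi^{(3)}$ with $(\varphi_2,\varphi_3)=(1,0)$ and $(0,1)$ respectively.

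\emph{The common root.} By \eqref{eq:exp} the functions $G_j(t,s,\delta)=\delta^{-j}\varphi^{(j)}(\delta t)$, $j=2,3$, extend smoothly to $\delta=0$, where they equal $\pi_j(t)$. They are real for real $t$. At $(t,s,\delta)=(0,s_*,0)$ both vanish, and their Jacobian in $(s,t)$ is $\operatorname{diag}(c'(s_*),s_*)$, which is invertible. The implicit function theorem gives real numbers $s(\delta)\to s_*$ and $t(\delta)\to0$ such that $x=\delta\,t(\delta)$ is a common root.

This root is simple and is the only common root. Indeed, away from $x=0$ there is none for small $\delta$, since $\calB_a$ has none. In a fixed small neighbourhood of $x=0$ the function $\varphi^{(2)}$ has exactly two roots, by Rouch\'e's theorem. Both are $o(\delta)$, because $G_2\to t^2$. Finally $G_3\to t^3+s_*t$ has just one root near $t=0$, and it is simple. A rotation of $\lambda$ that tends to the identity moves the common root to $1$, and Lemma~\ref{L:whit} applies.
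\end{proof}

{\bf Lifting to potentials.}
The limit in Lemma~\ref{L:handles} is singular on the unit circle. We must still show that the whole isospectral set over it is approximated.

\begin{lemma}\label{L:lift}
Let $\zeta$ be a potential of degree $g$ over $a$, and let $a$ be the limit of a sequence $a_n\in\calH^g$. Then there are potentials $\zeta_n$ over $a_n$ with $\zeta_n\to\zeta$.
\end{lemma}

\begin{proof}
By \eqref{eq:pot} we can write
\[
\zeta=c\begin{pmatrix}iu&\lambda^{-1}v\\-v^*&-iu\end{pmatrix},\qquad a=\lambda u^2+vv^*,
\]
with $c\in\C^\times$, $u\in\calP^{g-1}$ and $\deg v=g$. Conversely, such a matrix is a potential whenever $cv(0)>0$ and $c^2a(0)=1$. On $S^1$ we have $|a|=|u|^2+|v|^2$.

List the roots $\eta_j$ of $a$ on $S^1$ with half their multiplicities. Then $u=\hat u\prod_j(\lambda-\eta_j)$ and $a=\hat a\prod_j(\lambda-\eta_j)(1-\bar\eta_j\lambda)$, where $\hat a\neq0$ and $|\hat u|^2\le|\hat a|$ on $S^1$. Let $\lambda_{n,j}\to\eta_j$ be the corresponding roots of $a_n$ inside the disc, and put $\eta_{n,j}=\lambda_{n,j}/|\lambda_{n,j}|$. Define
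\[
u_n=t_n\hat u\prod_j(\eta_j/\eta_{n,j})^{1/2}(\lambda-\eta_{n,j})\in\calP^{g-1},
\]
with square roots close to $1$. On $S^1$ we have $|\lambda-\lambda_{n,j}|^2\ge|\lambda_{n,j}|\,|\lambda-\eta_{n,j}|^2$, and the remaining factor of $a_n$ converges to $\hat a$. So real numbers $t_n\to1$ can be chosen with $|u_n|^2\le|a_n|$ on $S^1$.

By the Fej\'er--Riesz theorem, $a_n-\lambda u_n^2=v_nv_n^*$. The roots of this polynomial form $g$ pairs $\{\beta,1/\bar\beta\}$, which converge to the pairs of $vv^*$. Either member of each pair may be assigned to $v_n$, so we can arrange $v_n\to v$. Finally choose $c_n\to c$ with $c_n^2a_n(0)=1$, and adjust the phase of $v_n$ so that $c_nv_n(0)>0$.
\end{proof}

\begin{theorem}\label{T:dense}
Every cmc plane of spectral genus at most $g$ is a limit in $C^\infty_\loc(\C)$ of cmc tori of spectral genus $g+2$.
\end{theorem}

\begin{proof}
Choose a potential $\zeta$ of degree $g$ for the plane, lying over $a$. The roots of $a$ are symmetric in $S^1$, and those on $S^1$ have even multiplicity. So $a$, suitably normalised, is a limit of elements of $\calH^g$. By Lemma~\ref{L:handles}, $(\lambda-1)^4a$ is a limit of elements $a_n\in\calT^{g+2}$. The potential $(1-\lambda)^2\zeta$ lies over $(\lambda-1)^4a$ and generates the same plane. By Lemma~\ref{L:lift} it is a limit of potentials over the $a_n$, and these generate tori. Solutions of \eqref{eq:sys} depend continuously on their initial values, so the conformal factors converge in $C^\infty_\loc(\C)$. After rigid motions the immersions converge too.
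\end{proof}

{\bf Tori whose branch points degenerate at one rate.}
Here we use the main theorem of Carberry and Schmidt \cite{CS2}. It implies that every point at which $\calR^g$ has the maximal dimension $2g-1$ lies in the closure of the spectral curves of tori, that is, of the union of all rotations of $\calT^g$.

\begin{theorem}\label{T:conj}
For every $g\ge3$ there are $a_n\in\calT^g$ with $\lambda_{n,1}\to0$ such that the $g$ sequences $\lambda_{n,k}/|\lambda_{n,1}|$ converge to pairwise distinct points of $\C^\times$.
\end{theorem}

\begin{proof}
The space of $g$-element subsets of $\C^\times$ is connected. Choose a connected, open and relatively compact subset $O$ of it that contains both $\{1,\dots,g\}$ and the set of $g$-th roots of unity. For small $\ell>0$ regard $\ell O$ as a connected open subset of $\calH^g$.

A root of $S_a$ on $S^1$ is also a root of $S_a^*$. So the number of roots of $S_a$ in the open disc is locally constant on $\ell O\setminus\calR^g$. By Lemma~\ref{L:two} it equals $g$ at one point of this set and is smaller at another. Hence $\calR^g$ disconnects $\ell O$. An analytic subset of codimension at least two cannot do this, so $\calR^g$ has dimension $2g-1$ at some point of $\ell O$. By the theorem just quoted, $\ell O$ contains a rotation of an element of $\calT^g$. Let $\ell\to0$ and pass to a subsequence, using the compactness of $\overline O$ and of the rotation group.
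\end{proof}

\section{The blow-up limits of cmc tori}\label{S:class}

Let $f:D\to\R^3$ be a conformal minimal immersion of a disc with Hopf differential $dz^2$. We call $f$ a \emph{blow-up limit} of the $f_n$ if, for some $z_n$ and some $\ell_n\to0$, the immersions \eqref{eq:blowup} converge to $f$ in $C^\infty_\loc(D)$ after rigid motions. No relation between $\ell_n$ and the spectral curves is assumed. We put $t(f)=\infty$ if $q$ is not finite-gap.

\begin{theorem}\label{T:class}
\begin{enumerate}
\item \textbf{Planes.} The immersion $f$ is a blow-up limit of cmc planes of spectral genus at most $g$ if and only if $t(f)\le g$.
\item \textbf{Tori.} The immersion $f$ is a blow-up limit of cmc tori of bounded spectral genus if and only if $q$ is finite-gap. In that case $f$ extends to a complete minimal immersion of the plane minus the poles of $q$, and on this whole domain it is a blow-up limit of tori of spectral genus $t(f)+2$.
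\item \textbf{The constant $2$ is optimal.} The catenoid has type $1$, but it is not a blow-up limit of tori of spectral genus at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a point $z_*\in D$.

\emph{For (1).} Suppose that $f$ is such a limit, and let $X^{(n)}$ be polynomial Killing fields of degree $g$ of the $\tilde f_n$. Divide $X^{(n)}$ by the norm of its value at $z_*$. The Lax equation is linear and its coefficients converge. So a subsequence converges on $D$ to a non-zero solution $Y=\sum_kY_k\kappa^{-k}$ of the Lax equation of $f$.

Put $M=\lfloor(g-1)/2\rfloor$. Since $\ell_n\to0$, the reality condition in \eqref{eq:pot} gives $Y_k=0$ for $k>M$. If $g$ is odd, it also shows that $Y_M$ is normal. Write $\kappa^MY$ in the form \eqref{eq:Z}. As $(Y_{-1})_{21}=0$, its entry $W$ is a polynomial of degree at most $M$. It solves \eqref{eq:third} and is non-zero by \eqref{eq:uv}. Hence $q$ is finite-gap of genus $m\le M$. If $m<M$ or $g$ is even, then $t(f)\le2m+2\le g$. If $m=M$ and $g$ is odd, then $Y$ is a non-zero multiple of the field \eqref{eq:Xmin}. So $X_m$ is normal and $t(f)=g$.

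For the converse it suffices to treat $g=t(f)$. Let $X_{-1},\dots,X_m$ be the coefficients of \eqref{eq:Xmin} at $z_*$. If $g=2m+2$, put $\theta=1$. If $g=2m+1$, choose $\theta\in S^1$ with $X_m=-\theta X_m^\dagger$. For $\varepsilon>0$ define
\[
X^\varepsilon_k=X_k,\qquad X^\varepsilon_{g-1-k}=-\theta\,\varepsilon^{g-1-2k}X_k^\dagger\qquad(-1\le k\le m).
\]
This is a potential of degree $g$, and it tends to $X(z_*)$ as $\varepsilon\to0$. It generates a cmc plane of mean curvature $2\varepsilon$, which is the blow-up with $\ell=\varepsilon$ of a plane of mean curvature $2$.

The field $\kappa^gX$ defines a solution of \eqref{eq:sys} on $D$ with $A=e^{-\omega}$ and $B=0$. The data of our planes converge to this solution at $z_*$, and their polynomials $R$ are bounded. By Lemma~\ref{L:prop} and uniqueness of solutions, along a sequence $\varepsilon\to0$ they converge to its extension, off the poles of $q$. As in the proof of Theorem~\ref{T:blowup}, the immersions converge there to a complete extension of $f$.

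\emph{For (2).} Necessity follows from (1). For sufficiency take the planes just constructed. By Theorem~\ref{T:dense} we can replace the $n$-th one by a torus of spectral genus $t(f)+2$ such that the two blow-ups differ by less than $1/n$ in $C^n(\{|z|\le n\})$.

\emph{For (3).} Suppose that the catenoid of Example~\ref{E:cat} is such a limit. The tori must have spectral genus $2$. In the proof of (1) we then have $M=m=0$, so $Y$ is a non-zero multiple of $X$. Comparing the coefficients of $\kappa$ shows that $X^{(n)}\to X$ without normalisation. Hence $R_n\to\kappa^3(\kappa-1)$, and so $\ell_n/\lambda_{n,1}\to1$.

Regard $X^{(n)}(z_*)$ as a function of $\lambda=\ell_n/\kappa$. By \eqref{eq:pot} a subsequence converges to $X_0-\theta\lambda X_0^\dagger=(1-\theta\lambda)X_0$, and $\det X_0\ne0$. Hence $\lambda_{n,2}$ tends to a point $\lambda_*\in S^1$. In particular the spectral polynomial $a_n$ lies in $\calT^2$ for large $n$. So $\calB_{a_n}=i(\lambda-1)\Pi_n$ for a two-dimensional subspace $\Pi_n\subset\calP^2$. We may assume $\Pi_n\to\Pi$. Let $c_n\in\Pi_n$ converge to $c\in\Pi$, and put $b_n=i(\lambda-1)c_n$.

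First integrate $\Theta_{b_n}$ from $\lambda_{n,1}$ radially to $|\lambda|=\frac12$, and then on to $-\lambda_*$ while staying away from $\lambda_*$ and $0$. With the substitution $\lambda=\lambda_{n,1}\tau$, dominated convergence gives
\[
\lambda_{n,1}\int\Theta_{b_n}\longrightarrow\pm\frac{c(0)}{\sqrt{\lambda_*}}\int_1^\infty\frac{d\tau}{\tau\sqrt{\tau(\tau-1)}}=\pm\frac{2c(0)}{\sqrt{\lambda_*}} .
\]
The integral on the left is imaginary by \eqref{eq:van}, and $\arg\lambda_{n,1}\to0$. Counting dimensions, we get
\begin{equation}\label{eq:Pi}
\Pi=\{c\in\calP^2\mid\RE(c(0)/\sqrt{\lambda_*})=0\}.
\end{equation}

Next write $\lambda_{n,2}=e^{i\phi_n-\delta_n}$ and integrate over $\lambda=e^{i\phi_n+\tau}$, $|\tau|\le\delta_n$. Let $\langle\cdot\rangle$ denote the average for the even weight $(\cosh\delta_n-\cosh\tau)^{-1/2}$, so that $\langle\tau^2\rangle$ is comparable to $\delta_n^2$. By \eqref{eq:van} we have $\langle G_nC_n\rangle=0$, where
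\[
G_n(\tau)=\frac{\lambda^{1/2}-\lambda^{-1/2}}{\sqrt{(1-\lambda_{n,1}/\lambda)(1-\bar\lambda_{n,1}\lambda)}},\qquad C_n(\tau)=\frac{c_n(\lambda)}{\lambda}.
\]
The $G_n$ converge on a complex neighbourhood of $\tau=0$. Since $C_n$ is a combination of $1$, $\sinh\tau$ and $\cosh\tau-1$, we obtain
\begin{equation}\label{eq:mom}
m_0C_n(0)+m_1C_n'(0)+m_2C_n''(0)=0,
\end{equation}
with coefficients that do not depend on $c_n$:
\begin{align*}
m_0&=\langle G_n\rangle=G_n(0)+O(\delta_n^2),\\
m_1&=\langle G_n\sinh\tau\rangle=G_n'(0)\langle\tau^2\rangle+O(\delta_n^4),\\
m_2&=\langle G_n(\cosh\tau-1)\rangle=G_n(0)\,O(\delta_n^2)+O(\delta_n^4).
\end{align*}
By \eqref{eq:Pi} we may take $c=\lambda$, for which $C_n\to1$. Then \eqref{eq:mom} gives $m_0=o(|m_1|+|m_2|)$. So $G_n(0)\to0$, which means $\lambda_*=1$. Now $|G_n'(0)|\to1$, hence $m_1\ne0$, $m_2=o(m_1)$ and $m_0=o(m_1)$. Dividing \eqref{eq:mom} by $m_1$ shows that $C_n'(0)\to0$ for every $c\in\Pi$. But \eqref{eq:Pi} with $\lambda_*=1$ allows $c=i(\lambda^2-1)$, for which $C_n'(0)\to2i$. This contradiction completes the proof.
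\end{proof}

\end{document}
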